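# Covering planar point sets by few segments: a square-root law, noncrossing covers, and rainbow polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the number of edges needed in the worst case to cover $n$ points in the plane by a polygonal path is $n/2+\Theta(\sqrt n)$. The excess over $n/2$ was previously known only to lie between $0$ and $O(n/\log n)$. For noncrossing covers, we lower the upper bounds to $3n/4+O(1)$ for paths and $2n/3+1$ for trees, and raise the lower bound for trees to $(5n-4)/9$. The rainbow index of $k$ colors lies between $10k/9-2$ and $4k/3+2$. Finally, we prove the conjecture that minimum perfect rainbow polygons are NP-hard to compute. They are even NP-hard to approximate within $n^{1-\varepsilon}$.

## 1. Introduction

A *covering path* or *covering tree* for a finite set $S\subset\mathbb R^2$ is a path or tree, drawn with straight edges, whose union contains $S$. Its vertices may be arbitrary points. It is *noncrossing* if edges meet only at common endpoints.

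Let $f(n)$, $\pi(n)$ and $\tau(n)$ be the least numbers of edges that suffice, for every $n$-point set, for a covering path, a noncrossing covering path and a noncrossing covering tree, respectively. Morić asked to determine $f$ and $\pi$ (see [3]). Following Welzl, an $m$-point set is *perfect* if it has a covering path with at most $\lceil m/2\rceil$ edges. Let $p(n)$ be the largest number such that every $n$-point set has a perfect subset of at least that size.

A *perfect rainbow polygon* for a colored point set is a simple polygon containing exactly one point of each color, in its interior or on its boundary. The *rainbow index* $\rho(k)$ is the least number of vertices that suffices for every $k$-colored set in general position (no three points collinear). Flores-Peñaloza et al. [4] introduced it and related it to covering trees. They also conjectured that finding a minimum perfect rainbow polygon is NP-hard.

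The table compares the best published bounds with ours, omitting additive constants.

| | previous lower bound | previous upper bound | this paper |
|---|---|---|---|
| $f(n)$ | $n/2$ (trivial) | $n/2+O(n/\log n)$ [3] | $n/2+\Theta(\sqrt n)$ |
| $\pi(n)$ | $5n/9$ [3] | $6n/7$ [1] | between $5n/9$ and $3n/4$ |
| $\tau(n)$ | $9n/17$ [3] | $4n/5$ [2] | between $5n/9$ and $2n/3$ |
| $\rho(k)$ | $20k/19$ [4] | $7k/5$ [2], after $10k/7$ [4] | between $10k/9$ and $4k/3$ |

The previous upper bound on $f$ rests on $p(n)=\Omega(\log n)$, which follows from the Erdős–Szekeres theorem.

**Theorem 1.** For $n\ge2$,
$$\frac n2+\frac{\sqrt n}{12}-1\le f(n)\le\frac n2+2\sqrt n+2,\qquad \sqrt n-1\le p(n)\le 12\lceil\sqrt n\rceil+2 .$$

**Theorem 2.** For $n\ge2$ and $k\ge3$,
$$\frac{5n-4}9\le\tau(n)\le\Big\lfloor\frac{2n}3\Big\rfloor+1,\qquad \frac{5n-4}9\le\pi(n)\le3\Big\lceil\frac n4\Big\rceil+9,$$
$$\frac{10k}9-2\le\rho(k)\le\frac{4k}3+2 .$$

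**Theorem 3.** For every fixed $0<\varepsilon<1$, it is NP-hard to approximate the minimum size of a perfect rainbow polygon for $n$ colored points within a factor $n^{1-\varepsilon}$. This holds even for points in convex position.

A factor $O(n)$ is achieved by thickening a star, so the exponent in Theorem 3 is optimal.

The three published nontrivial lower bounds in the table all use one construction, consisting of close pairs of points on a parabola. Section 5.3 shows that, when the pairs are sufficiently close, these sets have noncrossing covering paths with $n/2+1$ edges. We therefore use none of those bounds, and we reprove the lower bound on $\pi$ stated in [3] with a different point set. We do borrow from [3] the ideas of using close pairs and of charging segments to endpoints.

**Conventions.** Coordinates are chosen so that the given points have distinct abscissas, and $a<b$ means $x(a)<x(b)$.

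When $s$ segments cover an $n$-point set in general position, we assign each point to one segment containing it. Let $s_i$ be the number of segments assigned $i$ points, and call a segment *perfect* if it is assigned two. Then
$$n=2s_2+s_1,\qquad 2s-n=2s_0+s_1. \tag{1}$$

## 2. Every point set has a large perfect subset

Assume general position for now. For $a<b<c$, let $\sigma(a,b,c)$ be the sign of $\operatorname{slope}(bc)-\operatorname{slope}(ab)$. A *chain of length $\ell$* is a sequence $z_1<\dots<z_{2\ell}$ with
$$\sigma(z_{2i-1},z_{2i},z_{2i+1})=\sigma(z_{2i},z_{2i+1},z_{2i+2})\qquad(1\le i<\ell).$$
This condition implies that the lines $z_{2i-1}z_{2i}$ and $z_{2i+1}z_{2i+2}$ meet at an abscissa between $x(z_{2i})$ and $x(z_{2i+1})$. So a chain of length $\ell$ has an $x$-monotone covering path with $\ell$ edges. The sign may vary with $i$, so chains are more general than convex sequences.

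**Lemma 4.** If the longest chain in a set of $n\ge2$ points has length $K$, then $n\le(2K+1)^2$.

*Proof.* We apply twice the labeling argument familiar from the monotone subsequence theorem.

For each point $b$ except the leftmost, let $h(b)\in\{1,\dots,K\}$ be the maximum length of a chain ending at $b$. Let $b^-$ be the predecessor of $b$ in one such chain. Fix a level set $X$ of $h$, and for $b<c$ in $X$ put $\chi(b,c)=-\sigma(b^-,b,c)$. Then
$$\sigma(b,c,d)=\chi(b,c)\qquad\text{for all } b<c<d \text{ in } X. \tag{2}$$
Indeed, otherwise we could append $c,d$ to the chosen chain ending at $b$, giving $h(d)>h(b)$.

For $z\in X$, let $g(z)$ be the largest $\ell\ge0$ for which there is a sequence $z_1<\dots<z_{2\ell+1}=z$ in $X$ with
$$\chi(z_{2i-1},z_{2i})=\chi(z_{2i},z_{2i+1})\qquad(1\le i\le\ell).$$
By (2), the first $2\ell$ terms form a chain, so $g(z)\le K$.

A level set $Y$ of $g$ contains no $a<b<c$ with $\chi(a,b)=\chi(b,c)$, since that would give $g(c)>g(a)$. For $b\in Y$, put $I(b)=\{\chi(a,b):a\in Y,\ a<b\}\subseteq\{+,-\}$. If $b<c$ lie in $Y$, then $\chi(b,c)\in I(c)\setminus I(b)$. Hence the sets $I(b)$ are distinct, and $|Y|\le4$.

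It follows that $n-1\le4K(K+1)$. ∎

Thus some chain has at least $\sqrt n-1$ points, and these form a perfect subset.

Next, any set of at most $(2K+1)^2$ points splits into at most $4K$ chains and at most one further point. Indeed, while more than $(2K-1)^2$ points remain, Lemma 4 lets us remove a chain with at least $2K$ points. Since $(2K+1)^2-(2K-1)^2=8K$, at most four removals are needed before induction on $K$ applies.

The least $K$ with $n\le(2K+1)^2$ satisfies $4K<2\sqrt n+2$. Joining the pieces by at most $4K$ additional edges gives a covering path with at most $n/2+2\sqrt n+2$ edges.

For a set with collinear triples, perturb the ordinates. Let the perturbation tend to zero along a sequence on which the chains are the same. The lines through the pairs converge, and the path vertices lie on these lines within a fixed range of abscissas. So a subsequence of the paths converges to the required path. This proves the upper bound on $f$ and the lower bound on $p$.

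## 3. A matching construction

Fix integers $q\ge1$ and $r\ge2$, and let $N$ be sufficiently large in terms of them. In this section and in Section 5.1, asymptotic notation refers to $N\to\infty$, with constants depending only on $q$ and $r$. For $1\le j\le q$, put
$$R_j=N^{5qj},\qquad \epsilon_j=N^{-2(q+1-j)}.$$
Note that $R_{j-1}/R_j=o(\epsilon_1^2)$. *Block $j$* consists of the $r$ points
$$P(j,t)=R_j\big(1+\epsilon_jt,\ \ 2j+(2j-1)\epsilon_jt+\epsilon_j^2t^2\big),\qquad t\in\{2,4,\dots,2^r\}.$$
Each block lies on the graph of a strictly convex function. Let $S_{q,r}$ be the union of the blocks. Block $j$ is tiny compared with its distance from the origin, but huge compared with all earlier blocks together.

A line through two of the points is *short* if they lie in one block, and *long* otherwise. Direct computation gives the following.

| line through | slope | $y$-intercept |
|---|---|---|
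| $P(j,t')$ and $P(j,t)$ | $2j-1+\epsilon_j(t+t')$ | $(1+o(1))R_j$ |
| $P(i,t')$ and $P(j,t)$, $i<j$ | $2j-\epsilon_jt+O(\epsilon_j^2)$ | $(2i-2j+o(1))R_i$ |

The slope and intercept determine the blocks of both points. Three collinear points would therefore lie in one block, which is impossible. So $S_{q,r}$ is in general position.

**Lemma 5.** Let $a<b$ and $c<d$ be four distinct points of $S_{q,r}$, with $b<d$.

(A) The lines $ab$ and $cd$ meet in a point $z$ with $x(z)<x(d)$.

(B) If $cd$ is short and $x(b)\le x(z)\le x(c)$, then all four points lie in one block.

*Proof.* Let $d$ lie in block $j$. Suppose first that $b$ lies in an earlier block. Then $ab$ has slope at most $2j-2+o(1)$ and intercept $o(R_j)$. So $d$ is above $ab$, and $cd$ has the larger slope, which gives (A). If $cd$ is short, it also has the larger intercept. Then $x(z)<0$, and the hypothesis of (B) fails.

Now let $b$ lie in block $j$. There are four cases.

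* *Both lines are long.* Their slopes differ by $\Theta(\epsilon_j)$ and their intercepts are $O(R_{j-1})$. So $|x(z)|=O(R_{j-1}/\epsilon_j)=o(R_j)$.
* *Only $ab$ is short.* By convexity $d$ is above $ab$, and $cd$ has the larger slope.
* *Both lines are short.* Again $d$ is above $ab$. The line $cd$ has the larger slope, because the parameters satisfy $t_c+t_d>2t_b>t_a+t_b$.
* *Only $cd$ is short.* Now $ab$ has the larger slope. The point $d$ is below $ab$, because $\operatorname{slope}(bd)<\operatorname{slope}(ab)$.

Each case gives (A). In the last case, if $b<c$, then $b$ is above $cd$ by convexity, so $x(z)<x(b)$. Hence the hypothesis of (B) can hold only in the third case. ∎

**Proof of the remaining bounds in Theorem 1.** Take $q=r=\lceil\sqrt n\rceil$. Consider a path with $s$ edges covering an $m$-point subset of $S_{r,r}$.

Deleting the imperfect edges leaves at most $s_0+s_1+1$ subpaths. By (A), no two perfect edges have the same right endpoint. So each subpath is a union of at most two $x$-monotone paths.

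Read one such monotone path from left to right. By (B), an edge preceding a short edge is short and uses the same block. So the path has at most $r/2$ short edges. It has at most $r$ long edges, since the blocks of their left points strictly increase.

Each subpath therefore has at most $3r$ edges. By (1),
$$m\le6r(s_0+s_1+1)+s_1\le(6r+1)(2s-m+1).$$
For $m=n$ this gives
$$s\ge\frac n2+\frac n{12r+2}-\frac12\ge\frac n2+\frac{\sqrt n}{12}-1.$$
For a perfect subset we can take $2s-m\le1$, so $m\le12r+2$. ∎

## 4. Noncrossing covers: upper bounds

The algorithms of [1,2,4] connect small groups of consecutive points to their neighbors. We instead connect the groups through distant vertices, by almost vertical edges that each cover a point.

### 4.1 Trees

Let the points be $p_1<\dots<p_n$. For large $H$, join the two *hubs* $z^\pm=(x(p_1),\pm H)$ by an edge. This edge covers $p_1$. Split the other points into consecutive triples and at most two leftover points. Join each leftover point to $z^+$.

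For a triple $a<b<c$, choose $z^+$ if $c$ is on or above the line $ab$, and $z^-$ otherwise. Draw an edge from the chosen hub through $c$ until it meets the line $ab$, at a point $w$. Then draw $aw$. Since $x(w)=x(c)+O(1/H)$, these two edges cover the triple.

Fix a horizontal strip that contains all the points and, for all large $H$, all the edges $aw$. Inside the strip, each edge at a hub stays within $O(1/H)$ of the vertical line through its point. Different groups therefore occupy disjoint ranges of abscissas there. Above the strip there are only edges leaving $z^+$ in distinct directions, and similarly below it.

So we have a noncrossing covering tree. It has $n-\lfloor(n-1)/3\rfloor=\lfloor2n/3\rfloor+1$ edges.

### 4.2 Rainbow polygons

Choose one point of each color and build this tree. For large $H$ it contains no unchosen point. For the edges at the hubs this holds because all abscissas are distinct, and for the other edges it holds by general position.

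Now thicken the tree as in [4, Lemma 1]. At every vertex, put a nearby point on the bisector of each angular sector between consecutive edges (a leaf has one sector). Join these points in their order around the tree. This gives a simple polygon that contains the tree, lies arbitrarily close to it, and has at most two vertices per tree edge. Hence $\rho(k)\le2\lfloor2k/3\rfloor+2$.

### 4.3 Paths

Add dummy points to make the number of points divisible by four, and form consecutive groups $a<b<c<d$. Cover each group by three pieces:

* the *middle edge*, which is the part of the line $bc$ over $[x(a),x(d)]$;
* a vertical ray from its left end through $a$;
* a vertical ray from its right end through $d$.

Each ray points up or down; if its point lies on $bc$, choose either direction. Call a group *mixed* if its rays point in opposite directions.

We will match rays, and regard matched rays as joined. A ray is *free* until it is matched. We only ever match two rays that have the same direction and are consecutive among the free rays of that direction. Consequently, matched pairs of one direction never interleave.

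Begin with two mixed dummy groups on the left, and process the other groups from left to right. We maintain two paths whose four free rays include both directions.

* If the next group is not mixed, match its left ray to the rightmost earlier free ray of that direction. The numbers of free up and down rays do not change.
* If it is mixed, choose a direction with at least two earlier free rays. Match the rightmost of these to the new ray of that direction. Both directions remain present.

At the end, suppose some direction has free rays from both paths. Then two consecutive ones belong to different paths, and we match them. Otherwise one path has two up rays and the other has two down rays. Processing one more mixed dummy group then brings us to the first situation. We obtain one path with at most $3(\lceil n/4\rceil+3)$ pieces.

It remains to realize the joins. Cut the two free rays just beyond their points. For a matched pair of up rays, tilt the left one about its point to slope $H$, and the right one to slope $-H$. End both where they meet, and let their other ends slide along the lines of their middle edges. Treat down rays symmetrically. For large $H$, all points remain covered.

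As in Section 4.1, there are no crossings within a fixed horizontal strip containing the middle edges and the two cut rays. After dividing all ordinates by $H$, a matched pair at abscissas $u<v$ converges to the two legs of an isosceles right triangle with hypotenuse $[u,v]\times\{0\}$. These limits are pairwise disjoint, because their feet are distinct and do not interleave on either side of the axis. So the path is noncrossing for large $H$. This proves the upper bounds in Theorem 2. ∎

## 5. Noncrossing covers: lower bounds

### 5.1 Systems of segments

Compactify the plane by adding one point at infinity for each oriented direction. In this section a *segment* may also be a ray or a line, with endpoints at infinity.

A *system* is a finite family of nondegenerate segments with pairwise disjoint relative interiors. Its *graph* has the segments as edges and their endpoints as vertices. Write $s$ for the number of segments and $\kappa$ for the number of components of the graph.

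Let $S$ consist of the $n$ leftmost points of $S_{q,2}$, where $q=\lceil n/2\rceil$.

**Proposition 6.** Every system covering $S$ satisfies $2s+\kappa-1\ge(10n-8)/9$.

Taking $\kappa=1$ gives $\pi(n)\ge\tau(n)\ge(5n-4)/9$.

Put $\delta_i=N\epsilon_i$. Then $\epsilon_i=o(\delta_i)$, $\delta_i=o(1)$, and $\delta_i=o(\epsilon_j)$ for $j>i$. Consider a line $y=\lambda(x)$ through two points of $S$, the left one in block $i$. Its *zone* is
$$Z(\lambda)=\{(x,y):|y-\lambda(x)|\le\delta_i(R_i+|x|)\},$$
together with the points at infinity whose slope is within $\delta_i$ of the slope of $\lambda$.

**Lemma 7.** The zones of three lines spanned by pairwise disjoint pairs of $S$ have no common point.

*Proof.* Let $\Delta$ be the absolute difference between the slopes of two of the lines, and let $i$ be the larger of their left blocks. Either $\Delta\ge1-o(1)$, or both lines are long with right points in one block $j>i$, in which case $\Delta=\Theta(\epsilon_j)$. In both cases
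$$\delta_i=o(\Delta),\qquad\Delta=\Omega(\epsilon_1). \tag{3}$$
In particular, the zones share no point at infinity.

Let the lines $\lambda_1,\lambda_2,\lambda_3$ have left blocks $i_1\le i_2\le i_3$. Blocks have at most two points, so $i_1<i_3$. Put $i=i_2$, and suppose that $(x,y)$ lies in all three zones.

If $i<i_3$, the first two zones give
$$\Delta|x|\le O(R_i)+2\delta_i(R_i+|x|).$$
By (3), $x$ and hence $y$ are $O(R_i/\epsilon_1)=o(R_{i_3})$. But the intercept of $\lambda_3$ has absolute value $\Theta(R_{i_3})$. So $(x,y)\notin Z(\lambda_3)$.

If $i=i_3$, both $\lambda_2(R_i)$ and $\lambda_3(R_i)$ equal $2iR_i+O(\epsilon_iR_i)$. Their zones give
$$\Delta|x-R_i|\le O(\epsilon_iR_i)+2\delta_i(R_i+|x|).$$
By (3), $(x,y)=R_i(1+o(1),\,2i+o(1))$. The line $\lambda_1$ has intercept $o(R_i)$. It uses no point of block $i$, so its slope differs from $2i$ by at least $1-o(1)$. So $(x,y)\notin Z(\lambda_1)$. ∎

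**Proof of Proposition 6.** Let $V$ be the number of vertices of the graph, and put $Q=V-s_2$. By Lemma 5(A), perfect segments have distinct right endpoints. So exactly $Q$ vertices are not right endpoints of perfect segments.

Call a perfect segment *continuing* if its left endpoint is the right endpoint of another perfect segment. By Lemma 7, at most two perfect segments end at any vertex. Hence at most $2Q$ perfect segments are not continuing.

*Claim. For each continuing segment $\lambda$, some vertex in $Z(\lambda)$ is not an endpoint of $\lambda$.*

Let $c<d$ be the points of $\lambda$. Let $a<b$ be those of the preceding segment, and let $v$ be the common endpoint. Since blocks have at most two points, Lemma 5(B) shows that $\lambda$ is long. Let $c$ lie in block $i$.

The point $b$ is not in block $i$. If it were, $ab$ would be long, $c$ would be below $ab$, and $\lambda$ would have the larger slope. The two lines would then meet to the right of $c$.

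So $b$ lies in an earlier block, and $c$ is at least $R_i$ above the line $ab$. The slopes of the two lines differ by at most $2q$, so $x(c)-x(v)\ge R_i/(2q)$.

Let $u$ be the other point of block $i$. It belongs to $S$ because $d$ lies in a later block. By the last estimate, the relative interior of $\lambda$ contains the part $J$ of its line over the interval $|x-x(u)|\le R_i/(4q)$. The vertical distance from $u$ to this line is $O(\epsilon_iR_i)$. Let $\alpha\ne\lambda$ be the segment to which $u$ is assigned.

Suppose first that the line of $\alpha$ meets $J$, at a point $w$. Then $\alpha$ has an endpoint on the closed segment $uw$, since otherwise $w$ would be interior to both $\alpha$ and $\lambda$. This endpoint lies in $Z(\lambda)$. Its abscissa shows that it is not an endpoint of $\lambda$.

Suppose instead that the line of $\alpha$ misses $J$. Then it is not vertical, and its slope differs from that of $\lambda$ by $O(\epsilon_i)$. At abscissa $x$, the vertical distance between the two lines is $O(\epsilon_i)(R_i+|x|)$. So both endpoints of $\alpha$, finite or not, lie in $Z(\lambda)$. They cannot both be endpoints of $\lambda$: since $v$ is finite, that would force $\alpha=\lambda$. This proves the claim.

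Charge each continuing segment to a vertex given by the claim. At any vertex, the perfect segments that end there or are charged there are all distinct, and their zones contain that vertex. By Lemma 7 there are at most two of them. So there are at most $2V-2s_2=2Q$ continuing segments, and
$$s_2\le4Q.$$

Finally, put $E=2s+\kappa-1-n$. By (1), $E=2s_0+s_1+\kappa-1\ge s_1$. Since $V\le s+\kappa$, we also have $Q\le s_0+s_1+\kappa\le E+1$. Therefore
$$n=2s_2+s_1\le8(E+1)+E,$$
which is the required inequality. ∎

### 5.2 From polygons to systems

As in [4], we use a dense color class to force a polygon to be thin. We give the limit argument in full, since vertices may escape to infinity.

Let $n=k-1$ and $m=\rho(k)$, and give the points of $S$ distinct colors. Choose nonempty finite sets $D_1\subset D_2\subset\cdots$, disjoint from $S$, whose union is dense in the plane and is in general position together with $S$. Give $D_\nu$ the last color. Let $P_\nu$ be a perfect rainbow polygon for $S\cup D_\nu$ with $m$ edges, subdividing edges if necessary.

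Central projection identifies the compactified plane with a closed hemisphere, and edges with great-circle arcs. Pass to a subsequence on which all vertices and edges converge. The limit edges $e_1,\dots,e_m$ form a closed walk. Each is a point, a nondegenerate arc at infinity, or a nondegenerate segment. Call those of the last kind *proper*. We record three facts.

1. *A point of the plane that is off the walk lies outside $P_\nu$ for all large $\nu$.* Otherwise a fixed disk around it would lie in infinitely many $P_\nu$, and one of these would contain two points of $D_\nu$. Hence the walk covers $S$. Since the walk is connected and $n\ge2$, the proper edges cover $S$.

2. *No two proper edges cross transversally at a point interior to both.* Otherwise two edges of $P_\nu$ would cross for large $\nu$.

3. *All but finitely many points of any line lie on an even number of the $e_i$.* Exclude the endpoints of the $e_i$ and their transversal intersections with the line. Through any other point $z$ of the line, take a short transversal that meets the walk at most in $z$. For large $\nu$, its ends are outside $P_\nu$ by Fact 1. It crosses exactly those edges of $P_\nu$ whose limits contain $z$, so their number is even.

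On each line, form the union of the relative interiors of the proper edges lying on that line, and take the closures of its components. By Facts 1 and 2, these segments form a system covering $S$.

For a segment $\gamma$ of this system, let $m_\gamma$ be the number of proper edges contained in it. Let $v_\gamma$ be the number of distinct endpoints of these edges. By Fact 3, each such point is an endpoint of an even number of them, hence of at least two. So $m_\gamma\ge v_\gamma$.

Now enlarge the graph of the system. Add the remaining endpoints of the $e_i$ as vertices. For each $\gamma$, join its $v_\gamma-2$ inner points to one endpoint of $\gamma$. Also add the arcs at infinity as edges, and let $w$ be their number.

Both ends of every $e_i$ now lie in one component, so the enlarged graph is connected. Therefore
$$\kappa-1\le\sum_\gamma(v_\gamma-2)+w\le m-2s.$$
Proposition 6 gives $\rho(k)=m\ge(10(k-1)-8)/9=10k/9-2$. This completes the proof of Theorem 2. ∎

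### 5.3 Why a new point set is needed

The construction in [3, Section 4] and [4, Section 5] starts with points $a_1<\dots<a_h$ on the parabola $y=x^2$, with $x>0$. It places a twin $b_i$ close to each $a_i$, on a line steeper than the tangent at $a_h$. The twins are allowed to be arbitrarily close.

**Proposition 8.** For fixed $a_1,\dots,a_h$ and sufficiently close twins, these $2h$ points have a noncrossing covering path with at most $h+1$ edges.

*Proof.* Start with the noncrossing zigzag $a_1,a_h,a_2,a_{h-1},\dots$. At every inner vertex, both edges go left or both go right. Assign the upper twin to the upper edge, and the lower twin to the lower edge. At each end of the zigzag, assign either twin to the edge there.

Replace the line of each edge by the line through its two assigned points. The twin line at an inner vertex $a_i$ is steeper than both new lines. So these lines meet to the left of both twins if the edges go right, and to the right of both twins if the edges go left. The meeting point tends to $a_i$ as the twin distances tend to zero.

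We obtain a small perturbation of the zigzag, which is still noncrossing. It has $h-1$ edges and misses only one point at each end. Two further edges cover these points. ∎

In the notation of [4, Section 5], property (4) fails when the two rightmost of the four points are close twins. In $S_{q,2}$, each pair is much larger than everything before it, and this rules out the zigzag.

## 6. Inapproximability

**Proof of Theorem 3.** We reduce from EXACT COVER, which is NP-complete [5]: given nonempty sets $A_1,\dots,A_m$ with union $U$, decide whether some of them partition $U$. Put
$$L=\sum_j|A_j|,\qquad T=(8L)^{\lceil2/\varepsilon\rceil},\qquad n=TL.$$

Take the points $(i,i^2)$ for $1\le i\le n$. Split them into consecutive groups $G_1,\dots,G_m$ with $|G_j|=T|A_j|$. Split each $G_j$ into consecutive clusters $G_{j,1},\dots,G_{j,T}$ of size $|A_j|$. Give the points of $G_{j,t}$ the colors $(u,t)$ for $u\in A_j$, one each. For fixed $\varepsilon$, this takes polynomial time.

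*Suppose an exact cover exists.* Start with a triangle containing all the points in its interior. For each unused set $A_j$, cut off exactly $G_j$ by a line meeting the parabola just before and just after this group. The resulting convex polygon is a perfect rainbow polygon with at most $m+3\le4L$ edges.

*Suppose no exact cover exists*, and let $P$ be a perfect rainbow polygon. Fix $t$. If each cluster $G_{j,t}$ were either contained in $P$ or disjoint from $P$, the contained clusters would give an exact cover. So the boundary of $P$ meets the arc of the parabola spanned by some $G_{j,t}$.

These $T$ arcs, one for each $t$, are disjoint. An edge meets the parabola at most twice, so $P$ has at least $T/2$ edges.

The two bounds differ by the factor $T/(8L)=n/(8L^2)$. This exceeds $n^{1-\varepsilon}$, because $n^\varepsilon\ge T^\varepsilon\ge64L^2$. ∎

## 7. What remains open

Theorem 1 determines the order of the second term of $f(n)$, but not its constant. The leading constants of $\pi$, $\tau$ and $\rho$ remain undetermined. We have not addressed the companion conjecture of [4] on the hardness of optimizing covering trees.
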